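\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\ul}{\underline}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Psef}{\overline{\mathrm{Eff}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dist}{dist}

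\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Murphy's law for effective cycles on Bott-Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cones of effective cycles on Bott-Samelson varieties are universal: the effective cone of $k$-cycles on any projective variety is a linear image of a face of an effective cone of the standard Bott-Samelson variety over $SL_n/B$. In particular, these cones can fail to be polyhedral or closed, and they depend on the characteristic. We also determine the Kac-Moody groups for which all cones of cycles on all Bott-Samelson varieties are polyhedral. They are the groups whose Weyl group is right-angled. For these the cones are simplicial, with explicit generators, and every nef class is effective.
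\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The $k$-dimensional subvarieties of a projective variety $X$ span a convex cone $\Eff_k(X)$ in the space $N_k(X)$ of real cycles modulo numerical equivalence. Its closure is the pseudoeffective cone $\Psef_k(X)$. For curves and divisors, the minimal model program explains much about the shape of these cones. In the intermediate dimensions there is no comparable theory, and most of what is known comes from a short list of examples.

Two kinds of structure have made computations possible. If a connected solvable group acts with finitely many orbits, the orbit closures generate all the cones \cite{fmss}; this covers toric and Schubert varieties. Projective bundles over curves also have polyhedral cones, which were found by Fulger \cite{fulger}. Bott-Samelson varieties have features of both kinds: they are towers of $\PP^1$-bundles with an action of a Borel subgroup, which has a dense orbit when the word is reduced. Anderson \cite{anderson} studied their effective divisors and deduced that, for reduced words, the cone of codimension-two cycles is finitely generated. He also showed that nef classes are effective for reduced words of length four, and asked what happens in higher dimensions. The goal of this article is to find out how far such descriptions can go.

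Here is the setup. Let $G$ be a reductive or Kac-Moody group with Borel subgroup $B$. A sequence $\ul\alpha=(\alpha_1,\ldots,\alpha_d)$ of simple roots determines the Bott-Samelson variety
\[
 X(\ul\alpha)=P_{\alpha_1}\times^B\cdots\times^B P_{\alpha_d}/B,
\]
where $P_\alpha$ is the minimal parabolic subgroup for $\alpha$. For $G=SL_n$, we write $X^{(n)}$ for the variety attached to the reduced expression
\[
 w_\circ=(s_1)(s_2s_1)\cdots(s_{n-1}\cdots s_1).
\]
It maps birationally onto the flag variety. Our main theorem says that this one sequence of varieties contains the effective cones of all others.

\begin{theorem}\label{t.main}
Let $Y$ be a projective variety over an algebraically closed field, and let $k\geq 0$. For all sufficiently large $n$, there are an integer $m$, a face $F$ of $\Psef_m(X^{(n)})$, and a linear map $\Phi\colon N_m(X^{(n)})\to N_k(Y)$ such that
\[
 \Phi\bigl(F\cap\Eff_m(X^{(n)})\bigr)=\Eff_k(Y)\qquad\text{and}\qquad \Phi(F)\subseteq\Psef_k(Y).
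\]
If $Y$ is defined over the algebraic closure of the prime field, then $\Phi(F)=\Psef_k(Y)$.
\end{theorem}

This is an instance of Murphy's law, in the spirit of Mn\"ev \cite{mnev} and Vakil \cite{vakil}. The face is cut out by a sum of products of nef divisors, and $\Phi$ is given by intersecting with Schubert classes. Particular choices of $Y$ give the following.

\begin{corollary}\label{c.main}
\begin{enumerate}
\item For suitable $m$ and $n$, the cone $\Eff_m(X^{(n)})$ is not closed, and its closure is not polyhedral.
\item Over $\C$, every pointed closed convex semialgebraic cone is a linear image of a face of some $\Psef_m(X^{(n)})$.
\item There is a single pair $(m,n)$ such that, for all but finitely many primes $p$, the cone $\Psef_m(X^{(n)})$ in characteristic $p$ differs from the one in characteristic zero.
\end{enumerate}
\end{corollary}

Theorem~\ref{t.main} lets the rank of the group grow. One can instead fix $G$ and allow arbitrary words, and then there is a sharp dichotomy. Write $m_{\alpha\beta}$ for the order of $s_\alpha s_\beta$. The Weyl group is \emph{right-angled} if $m_{\alpha\beta}\in\{2,\infty\}$ for all distinct simple roots $\alpha,\beta$. Examples are the groups of types $A_1$, $A_1^{(1)}$ and $A_2^{(2)}$, and the hyperbolic groups of rank two. Each $X(\ul\alpha)$ has a standard decomposition into $B$-invariant cells $C_J$ of dimension $|J|$, indexed by the subsets $J\subseteq\{1,\ldots,d\}$ (see \S\ref{s.right}).

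\begin{theorem}\label{t.main2}
Let $G$ be a reductive or Kac-Moody group.
\begin{enumerate}
\item Suppose the Weyl group is right-angled. For every word $\ul\alpha$ and every $k$, the cone $\Eff_k(X(\ul\alpha))$ is simplicial, with rays spanned by the closures $\overline{C}_J$ for $|J|=k$. Every nef class on $X(\ul\alpha)$ is effective.
\item Otherwise, there are simple roots with $m_{\alpha\beta}\in\{3,4,6\}$, and there is an alternating word $\ul\alpha$ in $\alpha$ and $\beta$, of length $d=16m_{\alpha\beta}-14$, such that $\Psef_{d/2}(X(\ul\alpha))$ is not polyhedral.
\end{enumerate}
\end{theorem}

Thus non-polyhedral cones already occur for $SL_3$. We prove more than is stated in (2): the cones for alternating words determine the Mori cone of the plane blown up at any number of generic points (Theorem~\ref{t.rank2}). Computing them for $SL_3$ would therefore decide Nagata's conjecture. Part (1) answers Anderson's question about nef classes for right-angled groups. We do not settle that question for the remaining groups.

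It was known that polyhedral cones of curves and divisors need not be accompanied by polyhedral cones in between. The closest precedent for our results is an example of Tschinkel \cite[Example~6.10]{delv}: the blowup of $\PP^4$ along a quartic surface is Fano, and its cone of $2$-cycles inherits extremal rays from the cone of curves of the quartic. On the other hand, Coskun, Lesieutre, and Ottem showed that a blowup of projective space at very general points has finitely generated cones in all dimensions whenever it is a Mori dream space \cite{clo}. In Tschinkel's example, the complicated variety is put in by hand as the center of the blowup. The definition of $X^{(n)}$ involves no such choice, so we must locate $Y$ inside it using intersection numbers alone.

The idea is as follows. By constructions of von Staudt and Reineke \cite{reineke}, $Y$ is described by upper bounds on the dimensions of sums of subspaces of a vector space $\Lambda$. These bounds are not numerical conditions on a cycle. They become so when $\Lambda$ moves as a subspace of codimension $N\gg0$ in a larger space, as in the construction of equivariant Chow groups \cite{eg}. A collection of subspaces whose sum has dimension $\rho$ then moves with about $\rho N$ parameters, and this number is detected by powers of a nef divisor.

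We turn this into a general statement about configuration spaces in \S\ref{s.config}, and deduce Theorem~\ref{t.main} in \S\ref{s.bs}. Corollary~\ref{c.main} is proved in \S\ref{s.exs}. The two parts of Theorem~\ref{t.main2} occupy \S\ref{s.rank2} and \S\ref{s.right}.

\section{Preliminaries and notation}\label{s.prelim}

The ground field $\kk$ is algebraically closed, of any characteristic, and $\kk_0$ is its prime field. Varieties are irreducible. We use \cite{kumar,mathieu} for Kac-Moody groups and their flag varieties, and \cite{ab} for Coxeter groups and buildings.

The variety $X(\ul\alpha)$ parametrizes sequences $(c_0,\ldots,c_d)$ of points of $G/B$ such that $c_0=eB$, and $c_{i-1}$ and $c_i$ have the same image in $G/P_{\alpha_i}$. The \emph{standard divisor} $X_i$ is given by $c_{i-1}=c_i$. Since $X(\ul\alpha)$ is a tower of $\PP^1$-bundles, $N_k(X(\ul\alpha))$ has a basis consisting of the $\binom dk$ intersections of $d-k$ distinct standard divisors. We use this basis to compare different characteristics.

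On a singular variety, numerical equivalence is tested against polynomials in Chern classes of vector bundles. A class is \emph{nef} if it pairs nonnegatively with all effective cycles. Products of nef divisors are nef, and multiplication by a nef divisor preserves pseudoeffectivity. We need two facts from \cite[Theorem~1.4]{fl}. First, the degree with respect to an ample divisor is the restriction to $\Psef_k(X)$ of a norm on $N_k(X)$. Second, a surjective morphism of projective varieties induces a surjection of pseudoeffective cones. (The corresponding statement for effective cones is elementary.) By the first fact and Carath\'eodory's theorem, each extremal ray of $\Psef_k(X)$ is spanned by a limit of classes $[V_i]/\deg V_i$ with $V_i$ irreducible.

For a closed subset $Z$ of a projective variety $P$, let $\Eff_k(Z,P)\subseteq N_k(P)$ be the cone spanned by the subvarieties of $Z$, and let $\Psef_k(Z,P)$ be its closure.

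\begin{lemma}\label{l.push}
Let $f\colon P\to P'$ be a morphism of projective varieties. Then $f_*$ maps $\Eff_k(Z,P)$ onto $\Eff_k(f(Z),P')$, and it maps $\Psef_k(Z,P)$ onto $\Psef_k(f(Z),P')$.
\end{lemma}

\begin{proof}
Pushforward under a closed embedding preserves degrees. Since the degree is a norm, $\Psef_k(Z,P)$ is therefore the sum of the images of the cones $\Psef_k(Z_i)$, taken over the components $Z_i$ of $Z$. Now apply the second fact to each $Z_i\to f(Z_i)$.
\end{proof}

We will often compare intersection numbers in the following way. If $H$ and $H'$ are nef divisors on a variety $V$ and $H-H'$ is effective, then replacing a factor $H'$ by $H$ in a product of $\dim V$ nef divisors cannot decrease its degree.

Finally, we will pass to generic fibers. Let $g\colon\cY\to T$ be a morphism of projective schemes over a field, with $T$ integral of dimension $e$ and function field $K$. Let $\theta$ be a product of $e$ divisor classes on $T$. For a subvariety $V\subseteq\cY$ of dimension $k+e$ and a Chern polynomial $c$ of degree $k$ on $\cY$, the projection formula gives
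\begin{equation}\label{e.generic}
 c\cdot g^*\theta\cdot[V]=(\deg\theta)\,(c\cdot[V_K]),
\end{equation}
and every $k$-dimensional subvariety of $\cY_K$ has the form $V_K$. Moreover, the cone spanned by the Chern numbers of subvarieties, for a fixed finite set of bundles, is unchanged when the ground field is extended. Indeed, a subvariety defined over a larger field can be spread out to a flat family, specialized to a closed point, and pushed forward.

\section{Cycles on configuration spaces}\label{s.config}

A \emph{configuration} consists of the following data:
\begin{itemize}
\item an integer $r\geq3$ and a finite set $J\supseteq\{0,\ldots,r\}$;
\item integers $1\leq k_j\leq r$ for $j\in J$, with $k_0=\cdots=k_r=1$;
\item a finite list of pairs $(I,\rho)$, with $I\subseteq J$ and $0\le\rho\leq r$.
\end{itemize}
Its \emph{realization space} $\cR\subseteq\prod_{j\in J}\Gr(k_j,\kk^r)$ is the closed set of tuples $(x_j)$ such that $x_0,\ldots,x_r$ is the standard frame, that is, $x_0=\langle e_1+\cdots+e_r\rangle$ and $x_i=\langle e_i\rangle$, and
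\begin{equation}\label{e.rank}
 \dim\sum_{j\in I}x_j\leq\rho\qquad\text{for each pair }(I,\rho)\text{ in the list.}
\end{equation}

We need a form of Mn\"ev's theorem which uses only closed conditions. The first half of the proof adapts Reineke's argument that every projective variety is a quiver Grassmannian \cite{reineke}.

\begin{lemma}\label{l.mnev}
Let $\cY$ be a closed subset of a product of Grassmannians $P_0=\prod_{i=1}^s\Gr(a_i,M_i)$, defined over $\kk_0$. There are a configuration and coordinate embeddings $M_i\subseteq\kk^r$ such that $\cY$ is the image of $\cR$ under projection to some of the factors.
\end{lemma}

\begin{proof}
For large $b$, the set $\cY$ is a linear section of $P_0$ in the embedding by $\OO(b,\ldots,b)$. Say it is cut out by the subspace
\[
 M_0\subseteq\bigotimes_i\bigl(\textstyle\bigwedge^{a_i}M_i\bigr)^{\otimes b}\displaystyle\subseteq\bigotimes_i M_i^{\otimes a_ib},
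\]
which is defined over $\kk_0$. Contracting all tensor factors but one against dual basis vectors gives finitely many linear maps $\lambda\colon M_0\to M_i$. Let $(y_i)\in P_0$, and let $L\subseteq M_0$ be a line. Then $\lambda(L)\subseteq y_i$ for all these maps if and only if $L\subseteq\bigotimes y_i^{\otimes a_ib}$, which means that $L=\bigotimes(\bigwedge^{a_i}y_i)^{\otimes b}$. So such a line exists exactly when $(y_i)\in\cY$.

Embed $M_0\oplus\cdots\oplus M_s$ in $\kk^r$, and let $\Gamma_\lambda\subseteq M_0\oplus M_i$ be the graph of $\lambda$. The conditions on the subspaces $L$ and $y_i$ become
\begin{gather*}
 \dim(M_0+L)\leq\dim M_0,\qquad \dim(M_i+y_i)\leq\dim M_i,\\
 \dim(\Gamma_\lambda+y_i+L)\leq\dim M_0+a_i.
\end{gather*}
The fixed subspaces $M_i$ and $\Gamma_\lambda$ are spanned by $\kk_0$-points of $\PP^{r-1}$. It remains to show that any such point can be pinned down by conditions of the form \eqref{e.rank}.

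Suppose $A$ and $A'$ are spans of points already pinned down, and $\dim A\cap A'=1$. Then $x=A\cap A'$ is the only solution of $\dim(A+x)\leq\dim A$ and $\dim(A'+x)\leq\dim A'$. Starting from the frame, this operation produces the points $\langle e_i+e_j+e_l\rangle$. By von Staudt's constructions, it then produces every $\kk_0$-point in each coordinate plane. For a vector $v$ with more nonzero coordinates, choose two of them, $v_i$ and $v_j$, and use $\langle v\rangle=\langle v-v_ie_i,e_i\rangle\cap\langle v-v_je_j,e_j\rangle$ and induction.
\end{proof}

Now fix a configuration, an integer $R\geq r$, and an integer
\[
 N>(|J|+2)r^2.
\]
Put $n=N+R$, and let $E_a\subseteq\kk^n$ be the span of the first $a$ basis vectors. Let
\[
 Q=\prod_{j\in J}\Gr(k_j,n)\qquad\text{and}\qquad P=\Gr(R,n)\times\Gr(r,n)\times Q,
\]
and write a point of $P$ as $(\Lambda,x_*,(x_j))$. We regard $\cR$ as a subset of $Q$ by identifying $\kk^r$ with $E_r$.

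\begin{theorem}\label{t.config}
Let $Z\subseteq P$ be a closed subset with the following properties.
\begin{enumerate}
\item[(a)] At every point of $Z$, we have $x_*\subseteq\Lambda\cap E_{N+r}$, and $x_j\subseteq\Lambda$ for all $j\in J$.
\item[(b)] $Z$ contains every point with $\Lambda\cap E_N=0$ and $x_j\subseteq x_*=\Lambda\cap E_{N+r}$ for all $j\in J$.
\end{enumerate}
Let $k\geq0$ and $m=k+RN+r^2-1$. Then there are a nef class $\eta$ of codimension $m$ on $P$ and a linear map $\Psi\colon N_m(P)\to N_k(Q)$ such that
\begin{align*}
 \Psi\bigl(\Eff_m(Z,P)\cap\eta^\perp\bigr)&=\Eff_k(\cR,Q),\\
 \Psi\bigl(\Psef_m(Z,P)\cap\eta^\perp\bigr)&=\Psef_k(\cR,Q).
\end{align*}
\end{theorem}

To define $\eta$ and $\Psi$, add the pair $(J\cup\{*\},r)$ to the list of conditions; it says that $x_j\subseteq x_*$ for all $j$. Let $H_\Lambda$, $H_*$ and $H_j$ be the Pl\"ucker classes of the factors of $P$. Let $A$ be their sum, which is ample, and put $H_I=\sum_{j\in I}H_j$. Write $\pt_\Lambda$ for the pullback of the class of a point of $\Gr(R,n)$. We set
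\begin{equation}\label{e.eta}
\begin{aligned}
 \eta&=\sum_{(I,\rho),\ \rho<R}H_I^{(\rho+1)N}A^{m-(\rho+1)N},\\
 \Psi(\xi)&=(\pr_Q)_*\bigl(\pt_\Lambda\cdot H_0^{r-1}\cdots H_r^{r-1}\cdot\xi\bigr).
\end{aligned}
\end{equation}

The next lemma is the main point. It is an inequality which is uniform in $V$, and this is what allows us to control limits of effective classes.

\begin{lemma}\label{l.key}
Let $V\subseteq Z$ be a subvariety of dimension $m$, and suppose that $\sum_{j\in I}x_j$ has dimension $\sigma$ at a general point of $V$. Then
\[
 \pt_\Lambda\cdot A^{m-RN}\cdot[V]\;\leq\;H_I^{t}A^{m-t}\cdot[V]\qquad\text{for }0\le t\leq\sigma N.
\]
\end{lemma}

\begin{proof}
Let $V'$ be the closure of the graph of the rational map $V\dashrightarrow\Gr(\sigma,n)$ given by $\Sigma=\sum_{j\in I}x_j$. By (a), $V'$ maps to the partial flag variety $\mathit{Fl}$ of pairs $\Sigma\subseteq\Lambda$. Let $H_\Sigma$ be the Pl\"ucker class of $\Sigma$. We use the same letters for subspaces and for the tautological bundles.

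First, $H_I-H_\Sigma$ is effective on $V'$. Since $\bigoplus_{j\in I}x_j\to\Sigma$ is generically surjective, one of the induced maps $\bigotimes_j\bigwedge^{a_j}x_j\to\det\Sigma$ is nonzero. Each $\bigwedge^{a_j}x_j$ is the tensor product of $\det x_j$ with an exterior power of $x_j^\vee$, and the latter is globally generated. So there is a nonzero map $\bigotimes_j\det x_j\to\det\Sigma$, as claimed.

Next, consider the class $\kappa=H_\Sigma^{\sigma N}H_\Lambda^{(R-\sigma)N}$ on $\mathit{Fl}$. It is a nonnegative integer combination of Schubert classes, one of which is $\pt_\Lambda$. The Schubert variety dual to $\pt_\Lambda$ is $\{\Sigma\subseteq E_{N+\sigma}\}$, since this maps birationally to $\Gr(R,n)$. It is a Grassmann bundle of relative dimension $(R-\sigma)N$ over $\Gr(\sigma,N+\sigma)$, which has dimension $\sigma N$. The degree of $\kappa$ on it is thus a product of two Pl\"ucker degrees, and is positive. Hence $\kappa-\pt_\Lambda$ is a nonnegative combination of Schubert classes. By Kleiman's theorem \cite{kleiman}, its pullback to $V'$ is effective. Therefore
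\begin{align*}
 \pt_\Lambda\cdot A^{m-RN}\cdot[V]
 &\leq H_\Sigma^{\sigma N}H_\Lambda^{(R-\sigma)N}A^{m-RN}\cdot[V']\\
 &\leq H_I^{\sigma N}A^{m-\sigma N}\cdot[V]\;\leq\; H_I^tA^{m-t}\cdot[V].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.config}]
The class $\pt_\Lambda H_0^{r-1}\cdots H_r^{r-1}$ is represented by the subvariety
\[
 \Omega=\{\Lambda=\Lambda_0,\ x_i\subseteq K_i\text{ for }0\leq i\leq r\}\subseteq P,
\]
where the $K_i\subseteq\kk^n$ have codimension $r-1$. Given a subvariety $V\subseteq Z$ of dimension $m$, we choose $\Lambda_0$ and the $K_i$ to be general. By Kleiman's theorem, $\Omega$ meets $V$ properly, so $\Psi[V]$ is the projection of an effective cycle with support $V\cap\Omega$. Call $V$ \emph{good} if all the conditions \eqref{e.rank}, including the added one, hold on $V$, and \emph{bad} otherwise.

Suppose $V$ is good. The space $\Lambda_0\cap E_{N+r}$ has dimension $r$, so by (a) it is equal to $x_*$ at every point of $V\cap\Omega$. All the $x_j$ lie in it, and the lines $x_i=x_*\cap K_i$ form a fixed projective frame. An element of $GL_n$ which takes $x_*$ to $E_r$ and this frame to the standard one takes $\pr_Q(V\cap\Omega)$ into $\cR$. Since $GL_n$ acts trivially on $N_k(Q)$, we get $\Psi[V]\in\Eff_k(\cR,Q)$.

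Suppose $V$ is bad. For some pair $(I,\rho)$, the number $\sigma$ of Lemma~\ref{l.key} satisfies $\rho<\sigma\leq R$. Taking $t=(\rho+1)N$, and measuring degrees on $Q$ with $H_J$, we find
\begin{equation}\label{e.bad}
 \deg\Psi[V]\leq\pt_\Lambda\cdot A^{m-RN}\cdot[V]\leq\eta\cdot[V].
\end{equation}

Now let $\xi\in\Psef_m(Z,P)\cap\eta^\perp$. Write $\xi=\lim(\xi_i'+\xi_i'')$, where $\xi_i'$ and $\xi_i''$ are nonnegative combinations of good and bad subvarieties, respectively. Then $\eta\cdot\xi_i''\to0$, so $\Psi(\xi_i'')\to0$ by \eqref{e.bad}. Hence $\Psi(\xi)=\lim\Psi(\xi_i')$ lies in $\Psef_k(\cR,Q)$. If $\xi$ is effective, we can take a constant sequence, and $\Psi(\xi)\in\Eff_k(\cR,Q)$.

For the opposite inclusions, let $\cU$ be the variety of pairs $(\Lambda,g)$, where $\Lambda\cap E_N=0$ and $g\colon\kk^r\to\Lambda\cap E_{N+r}$ is an isomorphism, taken up to scalars. It has dimension $RN+r^2-1$. By (b), there is a morphism
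\[
 \psi\colon\cU\times\cR\to Z,\qquad(\Lambda,g,(x_j))\mapsto(\Lambda,\,g\kk^r,\,(gx_j)).
\]
It is injective, because the image of the frame determines $g$. Given a $k$-dimensional subvariety $S\subseteq\cR$, let $V_S$ be the closure of $\psi(\cU\times S)$, which has dimension $m$. We check three properties.

First, $\eta\cdot[V_S]=0$. For a pair $(I,\rho)$, the subspaces $x_j$ with $j\in I$ lie in a common $\rho$-dimensional subspace of $E_{N+r}$. So the projection of $V_S$ to the factors indexed by $I$ has dimension at most
\[
 \rho(N+r-\rho)+|I|r^2<(\rho+1)N,
\]
and $H_I^{(\rho+1)N}\cdot[V_S]=0$.

Second, $\Psi[V_S]=c[S]$ for an integer $c\geq1$. The complement of $\psi(\cU\times S)$ in $V_S$ has dimension less than $m$, so it meets a general $\Omega$ in dimension less than $k$. The rest of $V_S\cap\Omega$ is $\psi(\{u\}\times S)$, for a single point $u\in\cU$.

Third, $\deg V_S\leq C\deg S$ for a constant $C$ independent of $S$. Fix a projective closure $\overline\cU$. There is an integer $\delta$ such that $\psi$ is given near each point by forms of degree $\delta$ on $\overline\cU\times Q$. B\'ezout's theorem then bounds $\deg V_S$ by $\delta^m\deg(\overline\cU\times S)$.

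It follows that each $\zeta\in\Eff_k(\cR,Q)$ has a preimage in $\Eff_m(Z,P)\cap\eta^\perp$ of degree at most $C\deg\zeta$. By compactness, the same holds for the closed cones.
\end{proof}

\begin{remark}
One can take $R=r$ and let $Z$ be the fiber product of the Grassmann bundles $\Gr(k_j,\Lambda)$ over $\Gr(r,n)$. Its anticanonical class $(n-\sum k_j)H_\Lambda+rH_J$ is ample. So the proof below also gives Theorem~\ref{t.main} with these smooth Fano varieties in place of the $X^{(n)}$.
\end{remark}

\section{Bott-Samelson varieties of type $A$}\label{s.bs}

Each letter of a word for $SL_n$ changes one subspace of a flag (cf.~\cite{magyar}). Recording these subspaces identifies $X^{(n)}$ with the variety of arrays $(V_{a,b})_{1\leq a\leq b\leq n}$ of subspaces of $\kk^n$ such that
\[
 \dim V_{a,b}=b-a+1,\qquad V_{1,b}=E_b,\qquad V_{a,b-1}\subseteq V_{a,b}\subseteq V_{a-1,b}\quad(a\geq2),
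\]
where $V_{a,a-1}=0$. The block $(s_{b-1}\cdots s_1)$ of the word chooses $V_{2,b},\ldots,V_{b,b}$ in turn. In other words, an array assigns a subspace to each interval $[a,b]$, in a way that preserves inclusions.

Given a configuration, put $R=r+\sum_{j\in J}k_j$, and let $N$, $n$ and $P$ be as in \S\ref{s.config}. Divide $[N+1,n]$ into consecutive intervals: first $I_*=[N+1,N+r]$, and then an interval $I_j$ with $k_j$ elements for each $j\in J$. Define
\[
 f\colon X^{(n)}\to P
\]
by letting $\Lambda$, $x_*$ and $x_j$ be the subspaces assigned to $[N+1,n]$, $I_*$ and $I_j$.

\begin{lemma}\label{l.array}
The image $Z=f(X^{(n)})$ satisfies conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{t.config}.
\end{lemma}

\begin{proof}
Condition (a) follows from inclusions of intervals. For (b), we construct an array over the given point. When $a\leq N+1$, let
\[
 V_{a,b}=\begin{cases}\langle e_a,\ldots,e_b\rangle&\text{if }b\leq N,\\ \langle e_a,\ldots,e_N\rangle+(\Lambda\cap E_b)&\text{if }b>N.\end{cases}
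\]
For $b>N$, choose a line $L_b\subseteq\Lambda\cap E_b=V_{N+1,b}$, in such a way that the lines $L_b$ with $b\in I_j$ span $x_j$, for each $j\in J$. This is possible because $x_j\subseteq\Lambda\cap E_{N+r}$, and $b>N+r$ on $I_j$.

For $a>N+1$, we choose $V_{a,b}\supseteq L_b$ by induction on $a$, and for fixed $a$ by induction on $b$. The space $V_{a,b-1}+L_b$ lies in $V_{a-1,b}$ and has dimension at most $b-a+1$, so we may take any intermediate subspace of dimension $b-a+1$. Then $V_{a,b}\supseteq L_a+\cdots+L_b$, so the subspace assigned to $I_j$ is $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
First let $\cY$ be a closed subset of a product of Grassmannians $P_0$, defined over $\kk_0$. Choose a configuration by Lemma~\ref{l.mnev}, and apply Theorem~\ref{t.config} to $Z=f(X^{(n)})$. Any sufficiently large $N$ is allowed, and hence so is any sufficiently large $n$. Since $f^*\eta$ is nef,
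\[
 F=\Psef_m(X^{(n)})\cap(f^*\eta)^\perp
\]
is a face. By Lemma~\ref{l.push}, $f_*F=\Psef_m(Z,P)\cap\eta^\perp$, and similarly for effective classes. Now apply $\Psi$, and then project to the product $Q'$ of the factors of $Q$ singled out in Lemma~\ref{l.mnev}. Using Lemma~\ref{l.push} again, we obtain a linear map which takes $F$ onto $\Psef_k(\cY,Q')$, and $F\cap\Eff_m(X^{(n)})$ onto $\Eff_k(\cY,Q')$. The inclusion $P_0\subseteq Q'$ takes distinct Schubert varieties to distinct Schubert varieties, so $N_k(P_0)\to N_k(Q')$ is injective. Thus the conclusion of the theorem holds, with equality, for the cones $\Eff_k(\cY,P_0)$ and $\Psef_k(\cY,P_0)$.

Now let $Y$ be any projective variety. Choose finitely many globally generated vector bundles, one of them a very ample line bundle, whose Chern polynomials span the dual of $N_k(Y)$. They embed $Y$ in a product of Grassmannians $P_0$ so that $N_k(Y)\to N_k(P_0)$ is injective. This identifies $\Eff_k(Y)$ with $\Eff_k(Y,P_0)$, and likewise for the closures.

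If $Y$ is defined over $\overline{\kk_0}$, then the embedding can be chosen over $\overline{\kk_0}$ as well, since specializing a bundle does not change its Chern numbers. Let $\cY\subseteq P_0$ be the union of the Galois conjugates of $Y$. Conjugate subvarieties of $P_0$ have the same class, so $\Eff_k(\cY,P_0)=\Eff_k(Y,P_0)$, and we are done.

In general, $Y\subseteq P_0$ is defined over the function field $K$ of an integral subscheme $T\subseteq\PP^b$ over $\kk_0$, of dimension $e$, say. Let $\cY$ be the closure of $Y_K$ in $P_0\times T\subseteq P_0\times\PP^b$, and let $h$ be the hyperplane class of $\PP^b$. By \eqref{e.generic} and the remarks after it, the linear map $\xi\mapsto(\pr_{P_0})_*(h^e\cdot\xi)$ takes $\Eff_{k+e}(\cY,P_0\times\PP^b)$ onto $\Eff_k(Y,P_0)$. It therefore takes the closure of the first cone into the closure of the second. The theorem follows from the first paragraph, applied to $(k+e)$-cycles on $\cY$.
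\end{proof}

\section{Examples}\label{s.exs}

The next three examples prove the three parts of Corollary~\ref{c.main}.

\begin{example}
Let $Y=E\times E$, for an elliptic curve $E$ over $\overline{\kk_0}$. Then $\Psef_1(Y)$ is a round cone of dimension at least three. Only countably many of its extremal rays contain effective classes. Since linear images of faces of polyhedral cones are polyhedral, the cone $\Psef_m(X^{(n)})$ given by Theorem~\ref{t.main} is not polyhedral. Also, $F$ is not contained in $\Eff_m(X^{(n)})$, so the latter cone is not closed.
\end{example}

\begin{example}
Let $\kk=\C$, and let $C$ be a nonzero pointed closed convex semialgebraic cone. A face of a linear image of a cone is itself the image of a face. So it suffices to obtain $C$ as a linear image of a face of a pseudoeffective cone of some variety over $\overline\Q$.

A compact base of $C$ is a finite union of sets defined by inequalities $f_i\geq0$ \cite[Theorem~2.7.2]{bcr}. Replacing these by equations $f_i=y_i^2$, rescaling, and adding one more variable, we can write the base as an affine image of a real algebraic subset $S$ of the unit sphere in some $\R^{s-1}$. Let $g_j(v_0,\ldots,v_{s-1})$ be the homogenizations of a set of equations for $S$, including the equation of the sphere. Choose $k\geq\max\deg g_j$.

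Let $E$ be an elliptic curve with complex multiplication. By \cite[Theorem~A]{delv}, the pseudoeffective cone of codimension-$k$ cycles on $E^{ks}$ is generated by the tensors $\omega\otimes\overline\omega$, for decomposable $\omega\in\bigwedge^k\C^{ks}$. Requiring $\omega$ to lie in a linear subspace defines a face. Take the subspace of symmetric tensors in $(\C^s)^{\otimes k}\subseteq\bigwedge^k(\C^s\oplus\cdots\oplus\C^s)$. Its decomposable elements are the tensors $v^{\otimes k}$. Every real-valued form of bidegree $(k,k)$ in $(v,\overline v)$ gives a linear function on the resulting face. The form
\[
 \sum_j|g_j(v)|^2\,|v|^{2k-2\deg g_j}+|v|^{2k-4}\sum_{i,j}|v_i\overline v_j-\overline v_iv_j|^2
\]
is nonnegative, and it vanishes exactly on the multiples of the vectors $(1,a)$ with $a\in S$. It cuts out a smaller face. The functions $|v_0|^{2k-2}\operatorname{Re}(v_i\overline v_0)$ map this face onto the cone generated by $\{1\}\times S$, and $C$ is a linear image of that cone.
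\end{example}

\begin{example}
Nef cones need not be preserved by reduction modulo almost all primes; see \cite[\S8]{langer}. For an example defined over $\Q$, we use an argument of Vojta \cite{vojta}. Let $C$ be a curve of genus two over $\Q$, and let $Y=C\times C$, with fiber classes $F_1,F_2$ and diagonal $\Delta$. For a curve class $\Gamma$, put $d_i=\Gamma\cdot F_i$ and $\tau=\Gamma\cdot\Delta-d_1-d_2$.

In characteristic zero, let $\Gamma$ be an irreducible curve other than a fiber. The adjunction and Hurwitz formulas give $\Gamma^2+2(d_1+d_2)\geq2d_2$. The Hodge index theorem, applied to $\Gamma-d_2F_1-d_1F_2$ and $\Delta-F_1-F_2$, then gives $\tau^2\leq8d_1(d_2+1)$. So all pseudoeffective classes lie in the convex cone
\[
 d_1,d_2\geq0,\qquad\tau^2\leq8d_1(d_1+d_2).
\]
At a prime $p$ of good reduction, the graph of the $q$-power Frobenius has $d_1=1$, $d_2=q$, and $\tau=\#C(\F_q)-q-1$. Here $-\tau$ is the sum of the four Frobenius eigenvalues, each of absolute value $\sqrt q$. By Dirichlet's approximation theorem, $\tau^2\geq15q$ for some power $q$ of $p$, and this violates the inequality.

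Embed $Y$ in a product of projective spaces $P_0$ over $\Q$, so that $F_1$, $F_2$ and $\Delta$ are combinations of the hyperplane classes, and apply Lemma~\ref{l.mnev}. The realization space is a projective scheme over $\Z$, and its projection still equals $Y$ modulo all but finitely many primes. The integers $m,n$ and the formulas \eqref{e.eta} depend only on the configuration and on $N$. So the cone $\Psef_m(X^{(n)})$ determines $\Psef_1(Y,P_0)$ by the same rule in all these characteristics, and it must change upon reduction.
\end{example}

\section{Groups of rank two}\label{s.rank2}

In this section we prove Theorem~\ref{t.main2}(2). A Bott-Samelson variety for a word in $\alpha$ and $\beta$ depends only on the corresponding Levi subgroup, so we may assume $G$ has type $A_2$, $B_2$, or $G_2$. Put $L=m_{\alpha\beta}-1$. One of the two Cartan integers is $-1$, so we can label the roots so that $X(\alpha,\beta)$ is the Hirzebruch surface $\F_1$.

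Let $Y_n$ be the blowup of $\PP^2$ at $n$ generic points, over the function field of $(\PP^2)^n$. If $\kk$ is uncountable, it has the same effective cone as the blowup at $n$ very general points.

\begin{theorem}\label{t.rank2}
Let $X=X(\alpha,\beta,\alpha,\beta,\ldots)$, where the word has length $d=2nL+2$. There are a face $F$ of $\Psef_{nL+1}(X)$ and a linear map $\Phi$ such that
\[
 \Eff_1(Y_{n+1})\subseteq\Phi(F)\subseteq\Psef_1(Y_{n+1}).
\]
\end{theorem}

The surface $Y_9$ has infinitely many $(-1)$-curves \cite{nagata}, and each spans an extremal ray. So Theorem~\ref{t.main2}(2) follows by taking $n=8$.

\subsection*{Walks}
Consider the bipartite graph whose vertices are the points of $G/P_\alpha$ and $G/P_\beta$, and whose edges are the points of $G/B$. It is a generalized polygon: its diameter is $L+1$ and its girth is $2L+2$. In particular, a walk of length at most $L$ which does not backtrack is the unique geodesic between its ends. The variety $X$ parametrizes walks $y_{-1},y_0,y_1,\ldots,y_d$ which begin with the $B$-fixed edge $(y_{-1},y_0)$, where $y_i\in G/P_\alpha$ for even $i$. The standard divisors are the loci $y_{i-2}=y_i$.

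Both $G/P_\alpha$ and $G/P_\beta$ have dimension $L$, and their rational Chow rings are generated by the ample generator of the Picard group. Let $h_i$ be the pullback of this generator by $y_i$. For $I\subseteq\{1,\ldots,d\}$, put $H_I=\sum_{i\in I}h_i$. The sum of all the $h_i$ is ample.

Each projection $G/B\to G/P$ is the projectivization of a rank-two bundle $\cV$, with $c_1(\cV)$ a positive multiple of the ample generator. The projective bundle relation, and the formula for the class of the diagonal in $\PP(\cV)\times_{G/P}\PP(\cV)$, give the following two facts.
\begin{enumerate}
\item[(i)] If $|i-j|=1$, then $h_j^2$ is a linear combination of $h_ih_j$ and $h_i^2$.
\item[(ii)] Suppose that at a general point of a subvariety $V$, the vertices $y_i$ and $y_{i'}$ are distinct neighbors of $y_j$. Then $h_i+h_{i'}-h_j$ is effective on $V$.
\end{enumerate}

We regard the walk $y_2,\ldots,y_d$ as $n$ successive excursions, each going out for $L$ steps and coming back for $L$ steps. The $l$th excursion turns at the index $u_l=2+(2l-1)L$. Write
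\[
 y^{\pm}_{l,t}=y_{u_l\pm(L-t)}\qquad\text{for }0\leq t\leq L.
\]
Let $Z\subseteq X$ be the locus where every excursion retraces its steps, so that $y^+_{l,t}=y^-_{l,t}$ for all $l$ and $t$. It is a tower of $\PP^1$-bundles of dimension $nL+2$.

For $\mathbf t=(t_1,\ldots,t_n)\in\{0,\ldots,L\}^n$, let $I(\mathbf t)$ consist of $1$ and the indices of the vertices $y^\pm_{l,t}$ with $t\leq t_l$. The projection of $Z$ to these coordinates has dimension $2+|\mathbf t|$, where $|\mathbf t|=\sum t_l$. So the face
\[
 F=\bigl\{\xi\in\Psef_{nL+1}(X)\;:\;H_{I(\mathbf t)}^{3+|\mathbf t|}\cdot\xi=0\text{ for all }\mathbf t\bigr\}
\]
contains $\Eff_{nL+1}(Z,X)$.

\subsection*{The map $\Phi$}
Let $X'$ be the Bott-Samelson variety for the first $L+2$ letters. Let $S_q\subseteq X'$ be the fiber of $y_{L+2}$ over a vertex $q$ in the open $B$-orbit. As in \cite[Lemma~3.1]{anderson}, an equivariant map is a product over the open Schubert cell. So $S_q$ is a smooth irreducible surface, and each standard divisor meets it in a reduced irreducible curve or not at all.

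Consider the map $b=(y_1,y_2)\colon S_q\to\F_1$. We have $\dist(y_0,q)=L$. If $\dist(y_2,q)<L$, then this distance is at most $L-2$, so $y_0,y_1,y_2$ begins the geodesic from $y_0$ to $q$. This happens at exactly one point $z_q\in\F_1$. The map $q\mapsto z_q$ is $B$-equivariant, and its image is the open orbit. Away from $z_q$, the map $b$ is an isomorphism, since a Bott-Samelson resolution is an isomorphism over the open cell. The fiber over $z_q$ is the locus where the walk $y_2,\ldots,y_{L+2}$ backtracks. It is the union of the curves $S_q\cap\{y_{t+1}=y_{t+3}\}$, for $1\leq t\leq L-1$.

It follows that $b$ factors through $\Bl_{z_q}\F_1$. The exceptional curve of this blowup pulls back to a combination of the curves just listed, with coefficients $a_t$ which are independent of $q$ by equivariance. Define classes on $X$ by
\[
 E_l=\sum_{t=1}^{L-1}a_t\,[\{y^-_{l,t-1}=y^-_{l,t+1}\}]\qquad\text{and}\qquad\theta=h_{u_1}^L\cdots h_{u_n}^L.
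\]

The generic fiber of the map $(y_{u_1},\ldots,y_{u_n})$ on $Z$ is the fiber product of $n$ surfaces $S_{q_l}$ over $\F_1$. It surjects onto the blowup of $\F_1$ at the $n$ generic points $z_{q_l}$, which we identify with $Y_{n+1}$ after a field extension. The classes $h_1,h_2,E_1,\ldots,E_n$ restrict to the pullbacks of a basis of $N^1(Y_{n+1})$. Let $\Phi(\xi)\in N_1(Y_{n+1})$ be the class whose intersection numbers with this basis are
\[
 h_1\theta\xi,\quad h_2\theta\xi,\quad E_1\theta\xi,\quad\ldots,\quad E_n\theta\xi.
\]
By \eqref{e.generic}, we have
\begin{equation}\label{e.tree}
 \Phi\bigl(\Eff_{nL+1}(Z,X)\bigr)=\Eff_1(Y_{n+1}).
\end{equation}

\begin{lemma}\label{l.divisible}
The class $E_lh_{u_l}^L$ is divisible by $h_{u_l-L}^2$ in the rational Chow ring of $X$.
\end{lemma}

\begin{proof}
Let $\cW$ be the variety of all walks $v_0,\ldots,v_L$ with $v_0\in G/P_\alpha$, and let $g_t$ be the divisor class attached to $v_t$. The outgoing half of the $l$th excursion maps $X$ to $\cW$. It suffices to show that $Dg_L^L$ is divisible by $g_0^2$, where $D$ is a divisor $\{v_{t-1}=v_{t+1}\}$.

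Since $\cW$ is a tower of $L$ $\PP^1$-bundles over $G/P_\alpha$, we have $Dg_L^L\equiv c\,g_0g_1\cdots g_L$ modulo $g_0^2$, for some $c\in\Q$. So we must show $g_0^{L-1}Dg_L^L=0$. Up to scalars, $g_0^{L-1}$ is the condition that $v_0$ be adjacent to a given vertex $u$, and $g_L^L$ is the condition that $v_L$ be a given vertex $q$. Choose these at distance $L+1$. No walk in $D$ satisfies both conditions, because it would give $\dist(u,q)\leq L-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rank2}]
By \eqref{e.tree}, it remains to show that $\Phi(\xi)$ is pseudoeffective when $\xi$ spans an extremal ray of $F$. Write $\xi=\lim[V_s]/\deg V_s$ with $V_s$ irreducible. Passing to a subsequence, we may assume that the set of equations $y_i=y_j$ which hold on $V_s$ is independent of $s$. Call the $l$th excursion \emph{broken} if one of the equations $y^+_{l,t}=y^-_{l,t}$ fails.

Let $\nu(I)$ be the largest $e$ such that $H_I^e\xi\neq0$. Every monomial of degree greater than $\nu(I)$ in the classes $h_i$, $i\in I$, annihilates $\xi$. By (i), adding to $I$ an index next to one of its elements raises $\nu$ by at most one. Adding $j$ does not raise $\nu$ if $y_j=y_i$ on the $V_s$ for some $i\in I$. Nor does it raise $\nu$ if (ii) applies to the $V_s$ with $i,i'\in I$; to see this, compare intersection numbers on each $V_s$ and pass to the limit.

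For a set $K$ of excursions, let $I_K=I(\mathbf t)$, where $t_l=L$ for $l\in K$ and $t_l=0$ otherwise. We claim that
\begin{equation}\label{e.nu}
 \nu(I_K)\leq2+|K|L-\#\{l\in K:l\text{ is broken}\}.
\end{equation}
For each broken $l\in K$, lower $t_l$ to the largest $t$ for which $y^+_{l,t}\neq y^-_{l,t}$; note that $t<L$. Since $\xi\in F$, the new vector satisfies $\nu(I(\mathbf t))\leq2+|\mathbf t|$. Now raise these $t_l$ back to $L$, one step at a time. Each step raises $\nu$ by at most one. The first step for each $l$ does not raise it at all, because $y^+_{l,t}$ and $y^-_{l,t}$ are distinct neighbors of $y^+_{l,t+1}=y^-_{l,t+1}$. This proves \eqref{e.nu}.

When $K$ contains all excursions, $H_{I_K}$ is ample and $\nu(I_K)=nL+1$. So at most one excursion is broken. If none is, then $V_s\subseteq Z$ and we are done by \eqref{e.tree}.

Suppose that $l_0$ is the only broken excursion, and let $l\neq l_0$. Apply \eqref{e.nu} to the set of all excursions but the $l$th. It gives $\nu(I_K)\leq(n-1)L+1$, so
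\[
 h_{u_l-L}^2\cdot\prod_{l'\neq l}h_{u_{l'}}^L\cdot\xi=0.
\]
By Lemma~\ref{l.divisible}, $E_l\theta\xi=0$.

The excursions before $l_0$ are unbroken, so $y^-_{l_0,0}=y_2$ on $V_s$. Thus $(y_1,y_2,y^-_{l_0,1},\ldots,y^-_{l_0,L})$ maps $V_s$ to $X'$. The class $\theta\cdot[V_s]$ is represented by an effective $1$-cycle in a general fiber of $(y_{u_1},\ldots,y_{u_n})$, and this cycle maps into some $S_q$. Hence $h_1\theta\xi$, $h_2\theta\xi$ and $E_{l_0}\theta\xi$ are the intersection numbers of a pseudoeffective class on $\Bl_{z_q}\F_1$. Since $E_l\theta\xi=0$ for $l\ne l_0$, the class $\Phi(\xi)$ is its pullback to the surface $Y_{n+1}$, and is pseudoeffective.
\end{proof}

\section{Right-angled groups}\label{s.right}

We begin with some terminology, valid for any $G$. For $c\in G/B$, define $\delta(c)$ in the Weyl group by $c\in B\delta(c)B/B$. An \emph{$\alpha$-panel} is a fiber of $G/B\to G/P_\alpha$. On a panel, $\delta$ takes two values $w<ws_\alpha$, and it takes the smaller value at a single point, the \emph{gate}. For $J\subseteq\{1,\ldots,d\}$, set
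\[
 C_J=\{(c_0,\ldots,c_d)\in X(\ul\alpha)\;:\;c_i\text{ is the gate of its $\alpha_i$-panel}\iff i\notin J\}.
\]
These sets partition $X(\ul\alpha)$, and $C_J$ is an iterated $\A^1$-bundle of dimension $|J|$. The sequence $(\delta(c_1),\ldots,\delta(c_d))$ is constant on $C_J$, and it determines $J$.

Let $P^\alpha$ be the maximal parabolic subgroup generated by $B$ and the $P_\beta$ with $\beta\neq\alpha$. The \emph{$\alpha$-vertex} of $c$ is its image in $G/P^\alpha$. An $\alpha$-panel embeds in $G/P^\alpha$, and the vertices of all other types are constant along it.

From now on, the Weyl group is right-angled. We use this only through the following lemma.

\begin{lemma}\label{l.right}
Let $\alpha$ be a simple root.
\begin{enumerate}
\item Let $(c_0,\ldots,c_d)\in X(\ul\alpha)$. Every vertex of the gate of the $\alpha$-panel through $c_d$ is a vertex of one of the $c_j$.
\item If $w(\alpha)>0$, and $\gamma$ is a positive root with $w(\gamma)<0$, then $\langle\alpha,\gamma^\vee\rangle\leq0$.
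\end{enumerate}
\end{lemma}

\begin{proof}
(1) The type of a minimal gallery from $c_0$ to a point $c$ is a reduced word for $\delta(c)$, and any two such words are related by commutations. A commutation replaces three consecutive terms $a,a',a''$ of the gallery by $a,b,a''$, where each vertex of $b$ is a vertex of $a$ or of $a''$. So it introduces no new vertices. If $c$ is not the gate $g$ of its $\alpha$-panel, then $\delta(c)$ has a reduced word ending in $\alpha$. In this case, any minimal gallery to $c$ can be changed into one ending with $g,c$, without introducing new vertices.

It therefore suffices to find a minimal gallery from $c_0$ to $c_d$ which uses only vertices of $c_0,\ldots,c_d$. By induction, there is such a gallery to $c_{d-1}$, and we may assume $c_d\neq c_{d-1}$. If $c_{d-1}$ is the gate of its $\alpha_d$-panel, append $c_d$. Otherwise, make the gallery end with that gate followed by $c_{d-1}$. Then delete the last term if $c_d$ is the gate, and replace it by $c_d$ if not.

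(2) Suppose $\langle\alpha,\gamma^\vee\rangle>0$. Since $\gamma\neq\alpha$, the reflections $s_\alpha$ and $s_\gamma$ do not commute. Every finite subgroup of a Coxeter group is conjugate into a finite standard parabolic subgroup, and here these are abelian. So $s_\alpha s_\gamma$ has infinite order. The roots $\alpha$ and $-\gamma$ pair negatively with each other's coroots, so they are the simple roots of an infinite root system of rank two. In particular, there are infinitely many roots $x\alpha-y\gamma$ with $x\geq0$ and $y>0$. These are negative, since $\gamma$ involves a simple root other than $\alpha$. But $w$ takes all of them to positive roots, which is impossible.
\end{proof}

\begin{proposition}\label{p.boundary}
Every subvariety $V\subsetneq\overline C_J$ is rationally equivalent, on $\overline C_J$, to an effective cycle supported on $\overline C_J\setminus C_J$.
\end{proposition}

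\begin{proof}
We use induction on $d$, and we may assume $V$ meets $C_J$. Write $\alpha=\alpha_d$, let $\pi\colon X(\ul\alpha)\to X'$ be the $\PP^1$-bundle which forgets $c_d$, and let $C'=\pi(C_J)$, a cell of $X'$.

The gates form a section of $\pi$ over $C'$. We claim that it extends to a section $\sigma$ over $\overline{C'}$. By Lemma~\ref{l.right}(1) and the irreducibility of $C'$, there is an index $j<d$ such that the gate has the same $\alpha$-vertex as $c_j$ throughout $C'$. The condition that $c_d$ and $c_j$ have the same $\alpha$-vertex defines a closed subscheme of $X(\ul\alpha)$. Since $X(\ul\alpha)$ embeds in $X'\times G/P^\alpha$, the restriction of $\pi$ to this subscheme is a closed embedding. Its image contains $C'$, and so contains $\overline{C'}$. This proves the claim.

If $d\notin J$, then $\sigma$ identifies the pair $(\overline{C'},C')$ with $(\overline C_J,C_J)$, and we are done by induction.

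If $d\in J$, then $\overline C_J=\pi^{-1}(\overline{C'})$, and $C_J$ is the complement of the section in $\pi^{-1}(C')$. Let $\mathcal N$ be the normal bundle of the section. Every class in the Chow group of this $\PP^1$-bundle has the form $\sigma_*a+\pi^*b$. Applying $\pi_*$ and $\sigma^*$ to find $a$ and $b$, we get
\begin{equation}\label{e.split}
 [V]=\sigma_*\pi_*[V]+\pi^*\bigl(\sigma^*[V]+c_1(\mathcal N^\vee)\cap\pi_*[V]\bigr).
\end{equation}
The first term is effective and supported on the boundary. The class $\sigma^*[V]$ is effective, because $V$ is not contained in the section.

We check that $c_1(\mathcal N^\vee)\cap\pi_*[V]$ is effective as well. The last coordinate of $\sigma$ maps $\overline{C'}$ to a Schubert variety $X(w)$ with $w(\alpha)>0$, and it maps $C'$ into the open cell. Under this map, $\mathcal N^\vee$ is the pullback of the line bundle $\cL_\alpha=G\times^B\kk_\alpha$. Choose a reduced word $\ul\beta=(\beta_1,\ldots,\beta_\ell)$ for $w$. By Demazure's formula (\cite[\S4.2]{demazure}, \cite[Lemma~4.2]{anderson}), the pullback of $\cL_\alpha$ to $X(\ul\beta)$ is the line bundle of the divisor
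\[
 \sum_{j=1}^{\ell}-\langle\alpha,\gamma_j^\vee\rangle X_j,\qquad\text{where }\gamma_j=s_{\beta_\ell}\cdots s_{\beta_{j+1}}(\beta_j).
\]
The $\gamma_j$ are the positive roots made negative by $w$, so this divisor is effective by Lemma~\ref{l.right}(2). It misses the open cell, over which $X(\ul\beta)\to X(w)$ is an isomorphism. Since $\pi(V)$ meets $C'$, we can pull the divisor back to the graph of $\pi(V)\dashrightarrow X(\ul\beta)$ and push it forward to $\pi(V)$. This gives an effective representative.

The class in parentheses in \eqref{e.split} is therefore effective. Its dimension is $\dim V-1<\dim C'$. By induction, it is equivalent to an effective cycle on $\overline{C'}\setminus C'$, whose pullback lies in the boundary of $C_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main2}(1)]
Let $X=X(\ul\alpha)$. The generic point of any subvariety of $X$ lies in some cell $C_J$. The sum of the lengths of the $\delta(c_i)$ is smaller at each point of $\overline C_J\setminus C_J$ than it is on $C_J$. By Proposition~\ref{p.boundary} and induction on this sum, every subvariety is rationally equivalent to a nonnegative integer combination of cell closures. There are $\binom dk=\dim N_k(X)$ cells of dimension $k$, so their classes form a basis and the cone is simplicial.

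For nef classes we decompose the diagonal, as in the case of spherical varieties (cf.~\cite[Example~4.5]{fl}). The product $X\times X$ is a Bott-Samelson variety for $G\times G$, whose Weyl group is again right-angled. So the class of the diagonal is $\sum a_{IJ}[\overline C_I\times\overline C_J]$, with $a_{IJ}\geq0$. Letting this correspondence act on a class $\xi$ of codimension $k$, we obtain
\[
 \xi=\sum_{|I|=k,\ |J|=d-k}a_{IJ}\,(\xi\cdot[\overline C_I])\,[\overline C_J].
\]
If $\xi$ is nef, the right-hand side is effective.
\end{proof}

\begin{remark}
For any $G$ and any word, $\Eff_2(X(\ul\alpha))$ is rational polyhedral. The group $B$ has one fixed point on $X(\ul\alpha)$, and its maximal torus has finitely many. A $B$-invariant irreducible curve contains two torus-fixed points, so it is the orbit closure of one of them. Thus there are finitely many such curves, and every $B$-invariant irreducible surface has a dense orbit. Orbit closures have bounded degree, so they represent finitely many classes, and these generate the cone by \cite[Lemma~2.1]{anderson}. We do not know the smallest dimension, or the smallest codimension, in which a non-polyhedral cone occurs.
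\end{remark}

\end{document}
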